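# A sharp Hamiltonian intersection bound for two real flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baba, Ikawa and Ohno showed that a discrete intersection of two real flag manifolds $L_1,L_2$ in a complex flag manifold is a Weyl group orbit $Wx_0$. We prove that $\#(\phi(L_1)\cap L_2)\ge \#Wx_0$ for every Hamiltonian diffeomorphism $\phi$ for which the intersection is transverse. We assume neither monotonicity, nor a bound on Maslov numbers, nor that the two involutions commute. We also describe all non-discrete intersections of real flag manifolds and show that their total mod 2 Betti number is $\#Wx_0$.

## 1. Introduction

Let $\mathfrak g$ be a compact semisimple Lie algebra, with inner product minus the Killing form, and let $G=\operatorname{Int}\mathfrak g$. We write $g\xi$ for the adjoint action. Let $\theta_1,\theta_2$ be any two involutions of $\mathfrak g$, with $\pm1$-eigenspace decompositions $\mathfrak g=\mathfrak k_i\oplus\mathfrak p_i$. Let $K_i\subset G$ be the connected subgroup with Lie algebra $\mathfrak k_i$.

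Let $M\neq\{0\}$ be an adjoint orbit meeting both $\mathfrak p_1$ and $\mathfrak p_2$, with the symplectic form $\omega_\xi([X,\xi],[Y,\xi])=\langle\xi,[X,Y]\rangle$. The *real flag manifolds* $L_i=M\cap\mathfrak p_i$ are the fixed sets of the antisymplectic involutions $-\theta_i$, so they are Lagrangian.

Fix a maximal abelian subspace $\mathfrak a\subset\mathfrak p_1\cap\mathfrak p_2$, and put $A=\exp\mathfrak a$ and $r=\dim\mathfrak a$. Let $\Sigma\subset\mathfrak a$ be the set of nonzero weights of $\mathfrak a$ on $\mathfrak g^{\mathbb C}$, and let $W$ be the group generated by the reflections $s_\alpha$, $\alpha\in\Sigma$. The orbit $M$ meets $\mathfrak a$ (Lemma 4), and we fix $x_0\in M\cap\mathfrak a$. Homology has $\mathbb Z_2$ coefficients throughout.

### Previous results

* For simple $\mathfrak g$, Baba–Ikawa–Ohno [BIO, Theorem 2.5] prove that $L_1\cap L_2$ is discrete if and only if $\mathfrak p_1\cap\mathfrak p_2$ is abelian, and that it then equals $Wx_0$. For commuting involutions this formula is due to Ikawa–Iriyeh–Okuda–Sakai–Tasaki [IIOST]. The authors of [BIO] name the generalized Arnold–Givental conjecture as a motivation. They leave open whether $L_1\cap L_2$ always spans $\mathfrak p_1\cap\mathfrak p_2$.
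* Iriyeh–Sakai–Tasaki [IST], extending Oh [Oh], computed $HF(L_1,L_2;\mathbb Z_2)$ when $M$ is a *monotone Hermitian symmetric space* and both minimal Maslov numbers are at least 3. This gives the sharp Hamiltonian bound in that case. I also recall an announcement by the authors of [IIOST] for Kähler–Einstein flag manifolds, with commuting involutions and the same Maslov condition, but I cannot give a reference for it.
* Bai–Shelukhin–Wang–Xu [BSWX] proved the Arnold–Givental conjecture for a *single* antisymplectic involution of any closed symplectic manifold. Here this covers the congruent case $L_2=gL_1$.

### New results

**Theorem 1.** *For every Hamiltonian diffeomorphism $\phi$ of $M$ such that $\phi(L_1)$ is transverse to $L_2$,*
$$\#(\phi(L_1)\cap L_2)\ \ge\ \#Wx_0 .$$
*Equality holds for every such $\phi\in G$, and such $\phi\in G$ exist. In particular, no Hamiltonian diffeomorphism displaces $L_1$ from $L_2$.*

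Thus the number found in [BIO] is the minimum over the whole Hamiltonian group. The next result removes discreteness from their theorem and answers their question about the span.

**Theorem 2.** *Let $g\in G$ be arbitrary.*

1. *The intersection $gL_1\cap L_2$ is clean. Its components are orbits of the identity component $K_g$ of $gK_1g^{-1}\cap K_2$. For $g\in A$ it equals $K_g\cdot Wx_0$.*
2. *$\dim H_*(gL_1\cap L_2)=\#Wx_0$.*
3. *Suppose $x_0$ has a nonzero component in every simple ideal, as is automatic for simple $\mathfrak g$. Then $gL_1\cap L_2$ spans $g\mathfrak p_1\cap\mathfrak p_2$, and it is discrete exactly when this space is abelian.*

Theorem 1 can therefore be written as an Arnold–Givental inequality for pairs:
$$\#(\phi(L_1)\cap L_2)\ge\dim H_*(L_1\cap L_2).$$

**Corollary 3.** *$L_1$ and $L_2$ are Hamiltonian isotopic if and only if $L_2=gL_1$ for some $g\in G$.*

**Examples.**

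* Take $\mathfrak g=\mathfrak{su}(2n)$, $\mathfrak k_1=\mathfrak{so}(2n)$, $\mathfrak k_2=\mathfrak{sp}(n)$ and $x_0=i\operatorname{diag}(t,t)$, where the entries of $t$ have multiplicities $n_1,\dots,n_k$. The bound is $n!/(n_1!\cdots n_k!)$, whether or not $M$ is monotone.
* Take instead $\mathfrak k_2\cong\mathfrak s(\mathfrak u(n)\oplus\mathfrak u(n))$ and $x_0=i\operatorname{diag}(t,-t)$ with $t_1>\dots>t_n>0$. Then $M$ is the full flag manifold, $L_1$ has minimal Maslov number 2, and the bound is $2^nn!$.
* For the noncommuting triality pair in $\mathfrak{so}(8)$ of [BIO, §5], the bound is 12 for regular $x_0$ and 6 otherwise.

**Method.** Theorem 2 follows quickly from classical facts, and the main work is Theorem 1. We use $\phi$ to perturb the energy of paths in $G$ from $e$ to $K_1K_2$. At scale $N$, each intersection point produces on the order of $N^r$ critical points. Bott–Samelson perfectness forces many critical values to cross a given level during a certain deformation, and comparing leading coefficients gives the bound. No holomorphic curves are used.

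Passing from adjoint orbits to $T^*G$ is an idea used by Tamarkin [Ta]; see also [BCL]. The finite-dimensional reduction follows the broken geodesic method [Mi, Ch]. Section 3 uses the weak coupling limit of [GLS].

### Classical facts used

**(F1)** $A$ is a torus and $G=K_2AK_1$ [H2, Ma].

**(F2)** Let $\mathfrak k\oplus\mathfrak p$ be a compact symmetric pair, $K$ the connected group of $\mathfrak k$, and $\mathfrak b\subset\mathfrak p$ a maximal abelian subspace. Then $\mathfrak p=K\mathfrak b$. For $y\in\mathfrak p$, the adjoint orbit of $y$ meets $\mathfrak p$ exactly in $Ky$ (see [IIOST, §3]), and $\dim H_*(Ky)=\#(Ky\cap\mathfrak b)$ [BS, TK].

**(F3)** Let $Q$ be an orbit of $K_1\times K_2$ acting on $G$ by left and right translation, and suppose $p\in G$ is not a focal point of $Q$. Then the energy on the space of paths from $p$ to $Q$ is $\mathbb Z_2$-perfect. That is, the total Betti number of each regular sublevel set equals the number of critical points in it. This combines Hermann's variational completeness theorem [H1] with the Bott–Samelson theorem [BS]; see also [TT].

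## 2. Proof of Theorem 2

Let $\mathfrak z$ and $Z$ be the centralizers of $\mathfrak a$ in $\mathfrak g$ and $G$. Then $\mathfrak g^{\mathbb C}=\mathfrak z^{\mathbb C}\oplus\bigoplus_{\alpha\in\Sigma}\mathfrak g_\alpha$, where $y\in\mathfrak a$ acts on $\mathfrak g_\alpha$ by $i\langle\alpha,y\rangle$. The automorphism $\sigma=\theta_1\theta_2$ preserves each summand. Call $x\in\mathfrak a$ *regular* if $\langle\alpha,x\rangle\ne0$ for all $\alpha\in\Sigma$. Stabilizers of the adjoint action are connected, so $G_x=Z$ for regular $x$.

The following lemma is essentially contained in [Ma, IIOST, BIO]. We give a direct proof in our generality.

**Lemma 4.**

* (a) *Each $w\in W$ is induced by an element of $G$, and $Gx\cap\mathfrak a=Wx$ for all $x\in\mathfrak a$.*
* (b) *For $a\in A$, the space $\mathfrak a$ is maximal abelian in $a\mathfrak p_1\cap\mathfrak p_2$. For generic $a\in A$ the two spaces are equal.*
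* (c) *$M\cap\mathfrak a\ne\emptyset$.*

*Proof.* (a) The antilinear involution $X\mapsto\theta_1\bar X$ preserves each eigenspace of $\sigma$ in $\mathfrak g_\alpha$. So $\mathfrak g_\alpha$ contains a $\sigma$-eigenvector $X_\alpha=S-iT$ with $S\in\mathfrak k_1$ and $T\in\mathfrak p_1$. For $y\in\mathfrak a$ we have $[y,S]=\langle\alpha,y\rangle T$ and $[y,T]=-\langle\alpha,y\rangle S$.

The element $[S,T]=[X_\alpha,\bar X_\alpha]/2i$ lies in $\mathfrak p_1\cap\mathfrak z$ and is fixed by $\sigma$. Hence it lies in $\mathfrak p_1\cap\mathfrak p_2\cap\mathfrak z=\mathfrak a$. Pairing with $\mathfrak a$ gives $[S,T]=|T|^2\alpha$. Thus $\exp(tS)$ fixes $\alpha^\perp\cap\mathfrak a$ and rotates the plane spanned by $\alpha$ and $T$. For a suitable $t$ it induces $s_\alpha$. In particular $W$ preserves $\Sigma$ and is finite.

Fix a regular $v$, and let $\mathfrak a_+$ be the closed chamber of $\Sigma$ containing it. Every $W$-orbit meets $\mathfrak a_+$: maximize $\langle\cdot,v\rangle$ on the orbit. Choose a maximal abelian subalgebra $\mathfrak t\supset\mathfrak a$ and a closed Weyl chamber $\mathfrak t_+\ni v$. Each positive root of $\mathfrak t$ restricts to zero or to an element of $\Sigma$ that is positive on $v$. Hence $\mathfrak a_+\subset\mathfrak t_+$. Since a $G$-orbit meets $\mathfrak t_+$ only once, (a) follows.

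(b) The first claim holds because $a$ acts trivially on $\mathfrak z$. The space $a\mathfrak p_1\cap\mathfrak p_2$ is fixed pointwise by $a\theta_1a^{-1}\theta_2=a^2\sigma$. For generic $a$ this map has no eigenvalue 1 on any $\mathfrak g_\alpha$, so $a\mathfrak p_1\cap\mathfrak p_2\subset\mathfrak z$.

(c) Take $y\in L_1$ and $g=k_2ak_1$ with $gy\in L_2$. Then $ak_1y\in a\mathfrak p_1\cap\mathfrak p_2$. This point is conjugate into $\mathfrak a$, by (b) and (F2) for the pair $(a\mathfrak k_1\cap\mathfrak k_2)\oplus(a\mathfrak p_1\cap\mathfrak p_2)$. ∎

*Proof of Theorem 2.* If $g=k_2ak_1$, then $gL_1\cap L_2=k_2(aL_1\cap L_2)$. By Lemma 4(b), replacing $\theta_1$ by $a\theta_1a^{-1}$ changes neither $\mathfrak a$ nor $W$. So we may assume $g=e$.

The intersection is the common fixed set of the isometries $-\theta_1,-\theta_2$ of $M$, so it is clean. By (F2), $\mathfrak p_1\cap\mathfrak p_2=K_e\mathfrak a$. Hence
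$$L_1\cap L_2=K_e(M\cap\mathfrak a)=K_eWx_0 .$$
Summing the Betti number formula in (F2) over the finitely many $K_e$-orbits gives $\#(M\cap\mathfrak a)=\#Wx_0$. This proves (1) and (2).

For (3), let $V=\operatorname{span}Wx_0$. Since $V$ is $W$-invariant, each root lies in $V$ or in $V^\perp$. The spaces $\mathfrak g_\alpha$ with $\alpha\in V^\perp$ are normalized by $\mathfrak z$ and commute with those with $\alpha\in V$. So the subalgebra they generate is an ideal. This ideal commutes with $x_0$, and is therefore zero. Hence $\Sigma\subset V$, and $V=\mathfrak a$ because $\mathfrak g$ has no center.

The span of $L_1\cap L_2$ is $K_e$-invariant and contains $\mathfrak a$, so it is $\mathfrak p_1\cap\mathfrak p_2$. If the intersection is discrete, the connected group $K_e$ fixes it pointwise, so it equals $Wx_0$ and its span is abelian. The converse follows from Lemma 4(a). ∎

Theorem 2 and Lemma 4(b) prove the equality statements in Theorem 1. It remains to prove the inequality. Replacing $(\theta_1,\phi)$ by $(a\theta_1a^{-1},\phi a^{-1})$ for a generic $a\in A$, we assume in §§3–6 that
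$$\mathfrak p_1\cap\mathfrak p_2=\mathfrak a. \tag{1}$$
Let $\phi$ be the time-one map of a Hamiltonian $h_t$, and write the transverse intersection as
$$L_1\cap\phi^{-1}(L_2)=\{y_1,\dots,y_m\},\qquad m\ge0 .$$

## 3. Reduction to regular orbits

**Proposition 5.** *There are a regular $x\in\mathfrak a$ and a Hamiltonian diffeomorphism $\phi'$ of $Gx$ such that $\phi'(K_1x)$ meets $K_2x$ transversely in exactly $m|W_{x_0}|$ points.*

*Proof.* Put $\hat M=G/Z$ and $\hat L_i=K_iZ/Z$, and define $\pi:\hat M\to M$ by $\pi(gZ)=gx_0$. For every regular $x$, the map $gZ\mapsto gx$ identifies $(\hat M,\hat L_1,\hat L_2)$ with $(Gx,K_1x,K_2x)$. By (1) and Theorem 2, $\hat L_1$ and $\hat L_2$ meet transversely in the $|W|$ points $n_wZ$, where $n_w\in G$ induces $w$. Exactly $|W_{x_0}|$ of these points lie over $x_0$.

For $y\in\mathfrak a$, let $\omega_y$ be the invariant 2-form on $\hat M$ equal to $\langle y,[\cdot,\cdot]\rangle$ at the base point. Fix a regular $v$. For small $\epsilon>0$ the point $x_0+\epsilon v$ is regular, and the symplectic form of its orbit is
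$$\omega_{x_0+\epsilon v}=\pi^*\omega+\epsilon\,\omega_v .$$
Split $T\hat M=\mathcal V\oplus\mathcal H$, where $\mathcal V=\ker d\pi$ and $\mathcal H$ is the invariant distribution given by $\mathfrak g_{x_0}^\perp$. The summands are orthogonal for every $\omega_y$. The form $\pi^*\omega$ is nondegenerate on $\mathcal H$ and zero on $\mathcal V$, and $\omega_v$ is nondegenerate on $\mathcal V$.

It follows that, for any function $\mu$ on $\hat M$, the Hamiltonian vector fields of $h_t\circ\pi$ and of $\epsilon\mu$ extend smoothly to $\epsilon=0$. The first limit is the horizontal lift of the field of $h_t$. The second is vertical, and on each fibre it is the $\omega_v$-Hamiltonian field of the restriction of $\mu$. Denote the time-one maps by $\psi_\epsilon$ and $\psi'_\epsilon$.

The map $\psi_0$ covers $\phi$, and on each fibre it agrees with an element of $G$. Indeed, lift a trajectory in $M$ to $g(t)\in G$ with $g^{-1}\dot g\in\mathfrak g_{x_0}^\perp$. Its horizontal lifts are then the curves $g(t)cZ$ with $c\in G_{x_0}$. Let $g_k\in G$ agree with $\psi_0$ on $\pi^{-1}(y_k)$.

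Write $y_k=p_kx_0$ and $\phi(y_k)=q_kx_0$, with $p_k\in K_1$ and $q_k\in K_2$. The element $g_k^{-1}q_kp_k^{-1}$ lies in the compact connected group $G_{y_k}$, so it equals $\exp Y_k$ for some $Y_k\in\mathfrak g_{y_k}$. The flow $\exp(tY_k)$ preserves $\pi^{-1}(y_k)$ and is $\omega_v$-Hamiltonian there. Choose $\mu$ so that it restricts to these Hamiltonians on these $m$ fibres.

Put $\hat\phi_\epsilon=\psi_\epsilon\psi'_\epsilon$. Then $\hat\phi_0$ covers $\phi$ and equals $q_kp_k^{-1}$ on $\pi^{-1}(y_k)$. Therefore
$$\hat L_1\cap\hat\phi_0^{-1}(\hat L_2)=\bigsqcup_{k=1}^m p_k\big(\hat L_1\cap\hat L_2\cap\pi^{-1}(x_0)\big).$$
This intersection is transverse. A common tangent vector is vertical because $\phi(L_1)\pitchfork L_2$. Its translate by $p_k^{-1}$ is then tangent to both $\hat L_1$ and $\hat L_2$, so it vanishes. By compactness, transversality and the number of points persist for small $\epsilon>0$. ∎

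Since $\#Wx_0=|W|/|W_{x_0}|$, it suffices to prove that **$m\ge|W|$ when $x_0$ is regular.** We assume regularity in §§4–6.

## 4. Hamiltonian chords in $T^*G$

### 4.1. The boundary condition

Identify $T^*G$ with $G\times\mathfrak g$ by left translation. For a Hamiltonian $H_t(\xi)$ independent of $g$, Hamilton's equations are
$$g^{-1}\dot g=\nabla H_t(\xi),\qquad \dot\xi=[\xi,\nabla H_t(\xi)]. \tag{2}$$
Along solutions, $g\xi$ is constant. On each adjoint orbit, the second equation is the Hamiltonian flow of the restriction of $H_t$, with the convention $\iota_X\omega=-dH$. The *action* of a solution is $\int(\langle\xi,g^{-1}\dot g\rangle-H_t)\,dt$. For a family of solutions of a family of Hamiltonians,
$$\delta(\text{action})=\big[\langle\xi,g^{-1}\delta g\rangle\big]_{\rm start}^{\rm end}-\int(\delta H_t)(\xi)\,dt. \tag{3}$$

Let $Q=K_1K_2\subset G$. Its conormal bundle is
$$\nu Q=\{(g,\eta): g\in Q,\ \eta\in\mathfrak p_2,\ g\eta\in\mathfrak p_1\}.$$
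By (1), the fibre over $k_1k_2^{-1}$ is $k_2\mathfrak a$. The fibre over a point of $A\cap Q$ contains $\mathfrak a$, so it equals $\mathfrak a$. Hence $A\cap Q$ is finite, and
$$D=\{\lambda\in\mathfrak a:\exp\lambda\in Q\}$$
is a nonempty finite union of cosets of a lattice. So there is $d_0>0$ such that, for bounded Jordan measurable $J\subset\mathfrak a$,
$$N^{-r}\#(D\cap NJ)\to d_0\operatorname{vol}J\qquad(N\to\infty). \tag{4}$$

### 4.2. Nearby orbits

Extend $h$ to a compactly supported smooth function on $[0,1]\times\mathfrak g$. Let $(\gamma^\tau(\xi),\Phi^\tau(\xi))$ be the time-one image of $(e,\xi)$ under the flow (2) of $\tau h$. Write $\gamma=\gamma^1$ and $\Phi=\Phi^1$. Then $\Phi(\xi)=\gamma(\xi)^{-1}\xi$ and $\Phi|_M=\phi$.

For regular $x$, identify $(Gx,K_1x,K_2x)$ with $(\hat M,\hat L_1,\hat L_2)$ as in §3. By transversality and compactness, there is a closed ball $B\subset\mathfrak a$ about $x_0$, inside its open chamber, such that for $x\in B$ the intersection
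$$K_1x\cap\Phi^{-1}(K_2x)=\{\xi_1(x),\dots,\xi_m(x)\}$$
is transverse in $Gx$, with each $\xi_k$ smooth. The balls $wB$, $w\in W$, are disjoint, and $G\cdot B\cong G/Z\times B$.

**Lemma 6.** *After shrinking $B$, there are smooth maps $p_k:B\to K_1$, $q_k:B\to K_2$ and $a_k:B\to\mathfrak a$ such that*
$$\xi_k(x)=p_k(x)x,\qquad\gamma(\xi_k(x))=p_k(x)\exp(a_k(x))\,q_k(x)^{-1}.$$

*Proof.* Choose smooth $p(x)\in K_1$ and $q(x)\in K_2$ with $\xi_k=px$ and $\Phi(\xi_k)=qx$. Then $p^{-1}\gamma(\xi_k)q$ fixes $x$, so it lies in $Z$.

The compact group $(Z\cap K_1)\times A\times(Z\cap K_2)$ acts on $Z$ by $z\mapsto z_1azz_2^{-1}$, since $A$ is central in $Z$. The normal space in $Z$ to the orbit of $e$ is $\mathfrak z\cap\mathfrak p_1\cap\mathfrak p_2\cap\mathfrak a^\perp=0$. As $Z$ is connected, the orbit map is a surjective submersion. So locally $p^{-1}\gamma(\xi_k)q=z_1\exp(a_k)z_2^{-1}$ with smooth factors. Put $p_k=pz_1$ and $q_k=qz_2$. ∎

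### 4.3. The Hamiltonians

Let $\chi\ge0$ be a smooth function of the distance to $M$ in $\mathfrak g$, positive on $M$. Take its support so close to $M$ that $\operatorname{supp}\chi\cap\mathfrak a\subset W\cdot\operatorname{int}B$. This is possible because $M\cap\mathfrak a=Wx_0$. Scale $\chi$ so that
$$f_s(\xi)=\tfrac12|\xi|^2+s\chi(\xi),\qquad 0\le s\le1,$$
has Hessian at least $\frac12$.

The function $f_s$ is invariant under $G$, $-\theta_1$ and $-\theta_2$. By (1), $\nabla f_s$ therefore maps $\mathfrak a$ to $\mathfrak a$. On $\mathfrak a$ it is a diffeomorphism equal to the identity outside $W\cdot\operatorname{int}B$, so it preserves $B$.

Let $\ell_s(v)=\max_{x\in\mathfrak a}(\langle x,v\rangle-f_s(x))$ be the Legendre transform on $\mathfrak a$. It is $W$-invariant and strictly convex, and
$$\ell_1\le\ell_s\le\ell_0=\tfrac12|\cdot|^2,\qquad \ell_s=\ell_0\text{ outside }WB,\qquad \ell_1(x_0)<\ell_0(x_0). \tag{5}$$

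The data $h,B,\chi$ are now fixed. For large $N$ and $(s,\tau)\in[0,1]^2$, put
$$H_t^{s,\tau}=Nf_s+\tau h_t .$$
Its Hessian is at least $N/4$. By invariance of $f_s$, the time-one image of $(e,\xi)$ is
$$\Psi(\xi)=\big(\exp(N\nabla f_s(\xi))\,\gamma^\tau(\xi),\ \Phi^\tau(\xi)\big).$$

Call $\xi$ a *chord* if $\Psi(\xi)\in\nu Q$. Equivalently, $\xi\in\mathfrak p_1$, $\Phi^\tau(\xi)\in\mathfrak p_2$, and the first component of $\Psi(\xi)$ lies in $Q$. Call a chord *nondegenerate* if $d\Psi(\delta\xi)\in T\nu Q$ implies $\delta\xi=0$.

If $\xi\in Gx$ with $x\in\mathfrak a$, the action of its trajectory is
$$N\ell_s(\nabla f_s(x))+\tau\int_0^1\big(\langle\xi(t),\nabla h_t\rangle-h_t\big)\,dt=N\ell_s(\nabla f_s(x))+O(1). \tag{6}$$
All $O(\cdot)$ terms in (6) and in §6 are uniform in $N$, $s$ and the chord.

**Lemma 7.** *Let $N$ be large.*

* (a) *For $\tau=0$, the chords are the points $x\in\mathfrak a$ with $\lambda:=N\nabla f_s(x)\in D$. They are nondegenerate and have action $N\ell_s(\lambda/N)$.*
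* (b) *Each map $\Lambda_{k,s}=N\nabla f_s+a_k:B\to\mathfrak a$ is injective, with invertible derivative. For $\tau=1$, the chords with $\chi(\xi)>0$ are exactly the points $\xi_k(x)$ with $x\in B$, $\chi(x)>0$ and $\Lambda_{k,s}(x)\in D$. They are nondegenerate.*

*Proof.* (a) The description follows from (1), and the action from (6). If $d\Psi(\delta\xi)$ is tangent to $\nu Q$, then $\delta\xi\in\mathfrak p_1\cap\mathfrak p_2=\mathfrak a$. The variation of the first component is then $N\operatorname{Hess}f_s(\delta\xi)\in\mathfrak a$. It is both normal and tangent to $Q$, so $\delta\xi=0$.

(b) For large $N$, the derivative of $\Lambda_{k,s}$ has positive definite symmetric part on the convex set $B$. This gives the first claim.

If $(g,\eta)\in\nu Q$ and $\chi(\eta)>0$, then $\eta$ is conjugate into $\mathfrak a$, and hence to some $x\in\operatorname{int}B$. By (F2),
$$g\eta\in K_1x,\qquad\eta\in K_2x. \tag{7}$$
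So a chord with $\chi>0$ is some $\xi_k(x)$. By Lemma 6, the first component of $\Psi(\xi_k(x))$ is
$$p_k(x)\exp(\Lambda_{k,s}(x))\,q_k(x)^{-1}. \tag{8}$$
This lies in $Q$ exactly when $\Lambda_{k,s}(x)\in D$.

Suppose $d\Psi(\delta\xi)\in T\nu Q$ at such a chord. By (7), $\delta\xi$ is tangent to $K_1B$ and $d\Phi(\delta\xi)$ is tangent to $K_2B$. Let $\delta x$ be the $B$-component of $\delta\xi$. Then $\delta\xi-d\xi_k(\delta x)$ is tangent to both $K_1x$ and $\Phi^{-1}(K_2x)$, so it vanishes.

Now differentiate (8). The variations of $p_k$ and $q_k$ contribute vectors tangent to $Q$. The remaining term is normal to $Q$ and has length $|d\Lambda_{k,s}(\delta x)|$. It must vanish, so $\delta x=0$ and $\delta\xi=0$. ∎

For $\tau=1$ the chords with $\chi=0$ may be degenerate and infinite in number. We will not need to count them.

## 5. A finite-dimensional model

Put $C_0=\max|h|$.

**Lemma 8.** *Fix a large $N$ and a number $c_{\max}>0$. There are a finite-dimensional manifold $\Omega$ and a smooth family of functions $F^{s,\tau}:\Omega\to\mathbb R$ with the following properties.*

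* (a) *The sets $\{F^{s,\tau}\le c_{\max}\}$ are compact.*
* (b) *Critical points of value at most $c_{\max}$ correspond bijectively to chords of action at most $c_{\max}$. The critical value is the action, and nondegenerate chords give nondegenerate critical points.*
* (c) *$\partial_sF^{s,\tau}\le0$ and $|\partial_\tau F^{s,\tau}|\le C_0$.*
* (d) *For a regular value $c\le c_{\max}$ of $F^{0,0}$, the total Betti number of $\{F^{0,0}\le c\}$ is the number of critical points in it.*

*Proof.* Let $\rho>0$ be less than the injectivity radius of $G$, and put $U=\exp\{|v|<\rho\}$. Let $n$ be large, depending on $N$ and $c_{\max}$. For $1\le j\le n$, let $\Gamma_j(\xi)$ be the $G$-component at time $j/n$ of the $H^{s,\tau}$-trajectory equal to $(e,\xi)$ at time $(j-1)/n$.

Take a ball about $0$ in $\mathfrak g$ whose interior contains the supports of $\chi$ and of all $h_t$. On this ball, $n\log\Gamma_j-\nabla H^{s,\tau}_{j/n}\to0$ in $C^1$ as $n\to\infty$, uniformly in $j,s,\tau$. Near its boundary and outside it, $\Gamma_j(\xi)=\exp(N\xi/n)$.

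Extend $n\log\Gamma_j$ by $N\xi$ outside the ball. For large $n$ the derivative of this map has uniformly positive definite symmetric part, so the map is a diffeomorphism of $\mathfrak g$. Hence $\Gamma_j$ is a diffeomorphism from $\{|\xi|<n\rho/N\}$ onto $U$. Let $S_j(u)$ be the action of the trajectory segment corresponding to $u\in U$.

With $g_0=e$, define
$$\Omega=\{(g_1,\dots,g_n)\in G^{n-1}\times Q:\ g_{j-1}^{-1}g_j\in U\text{ for all }j\},\qquad F^{s,\tau}=\sum_jS_j(g_{j-1}^{-1}g_j).$$
A point of $\Omega$ determines trajectory segments from $(g_{j-1},\xi_j^-)$ to $(g_j,\xi_j^+)$. Formula (3) gives $-N\max\chi\le\partial_sF\le0$ and $|\partial_\tau F|\le C_0$, which proves (c). It also gives
$$dF=\sum_{j<n}\langle\xi_j^+-\xi_{j+1}^-,\,g_j^{-1}\delta g_j\rangle+\langle\xi_n^+,\,g_n^{-1}\delta g_n\rangle .$$
So the critical points are the unbroken trajectories ending on $\nu Q$, that is, the chords with $|\xi|<n\rho/N$. For large $n$ these include all chords of action at most $c_{\max}$.

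A vector in the kernel of the Hessian satisfies $\delta\xi_j^+=\delta\xi_{j+1}^-$ and $(\delta g_n,\delta\xi_n^+)\in T\nu Q$. It is therefore a solution of the linearized flow, determined by $\delta\xi_1^-$, with $d\Psi(\delta\xi_1^-)\in T\nu Q$. At a nondegenerate chord it vanishes. This proves (b).

Next,
$$F^{0,0}=\frac n{2N}\sum_j\operatorname{dist}(g_{j-1},g_j)^2 .$$
Its sublevel sets below $n\rho^2/2N$ are compact. Since $F^{s,\tau}\ge F^{0,0}-N\max\chi-C_0$, property (a) holds for large $n$.

Finally, $2NF^{0,0}$ is the energy of the broken geodesic through the $g_j$. The sublevel sets in (d) are deformation retracts of the corresponding sublevel sets in the space of paths from $e$ to $Q$, by the usual retraction [Mi, §16]. Lemma 7(a) with $s=0$ says that $e$ is not a focal point of $Q$. So (d) follows from (F3). ∎

**Lemma 9.** *Let $F_s$, $0\le s\le1$, be a smooth family of functions on a manifold with $\partial_sF_s\le0$. Let $\varepsilon>0$, and suppose $\{F_1\le c+\varepsilon\}$ is compact. Call $(s,u)$ a* crossing *if $u$ is a critical point of $F_s$ with $F_s(u)=c+\varepsilon s$. Suppose that at every crossing $0<s<1$ and $u$ is nondegenerate. Then*
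$$\dim H_*\big(\{F_1\le c+\varepsilon\},\{F_0\le c\}\big)\le\#\{\text{crossings}\}.$$

*Proof.* The set $\{F_0\ge c\}\cap\{F_1\le c+\varepsilon\}$ is a compact cobordism between two disjoint regular level sets. On it, the equation $F_s(u)=c+\varepsilon s$ has a unique solution $s=s(u)\in[0,1]$. This solution is smooth, equals 0 and 1 exactly on the two ends, and satisfies
$$ds=\frac{dF_s}{\varepsilon-\partial_sF_s}.$$
Its critical points are the crossings, and there its Hessian is a positive multiple of that of $F_s$. Apply excision and the Morse inequalities. ∎

## 6. Proof of Theorem 1

Put $E=\frac12|x_0|^2$, and fix $E^*>\max_B\ell_0$. The compact set
$$R=\{v\in B:\ \ell_1(v)\le E\le\ell_0(v)\}$$
has positive volume, by (5) and because $x_0\ne0$. Define
$$\mathcal N_s(c)=\#\{\lambda\in D:\ N\ell_s(\lambda/N)\le c\}.$$

For each large $N$, apply Lemma 8 with $c_{\max}=NE^*+2$. By Lemma 7(a), $F^{s,0}$ is Morse up to this level, and $\mathcal N_s(c)$ counts its critical points of value at most $c$. By Sard's theorem and compactness, choose $c\in[NE,NE+1]$, $c^*\in[NE^*,NE^*+1]$ and $0<\varepsilon<1$ such that:

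* $[c,c+\varepsilon]$ contains no critical value of $F^{0,1}$ or $F^{1,1}$;
* $[c^*,c^*+\varepsilon]$ contains no critical value of $F^{0,0}$.

Let $\mathcal C_N$ be the set of crossings of the family $F^{s,1}$ with the levels $c+\varepsilon s$. We bound $\#\mathcal C_N$ from both sides.

**Step 1: every crossing has $\chi>0$.** If a chord $\xi$ has $\chi(\xi)=0$, then $\chi$ and $\nabla\chi$ vanish along its trajectory, because $\chi$ is invariant and nonnegative. So $\xi$ is also a chord for $s=0$, with the same action. This action cannot lie in $[c,c+\varepsilon]$, which proves the claim.

By Lemma 7(b), all crossings are nondegenerate, and each has a *label* $(k,\lambda)$, where $\xi=\xi_k(x)$ and $\lambda=\Lambda_{k,s}(x)\in D$. By the choice of $c$, none has $s\in\{0,1\}$.

**Step 2: each label occurs at most once.** Fix a label $(k,\lambda)$ that occurs. Let $I$ be the set of $s\in[0,1]$ for which $\Lambda_{k,s}(x)=\lambda$ has a solution $x(s)\in B$ with $\chi(x(s))>0$. By Lemma 7(b), this solution is unique and smooth in $s$, and $I$ is open.

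The set $I$ is also closed. A limiting solution with $\chi(x)=0$ would solve the equation for every $s$, contradicting uniqueness in $B$ for $s\in I$. Hence $I=[0,1]$.

For large $N$, the chords $\xi_k(x(s))$ have action below $c_{\max}$ by (6), so they form a smooth path of critical points. Along it the critical value has derivative $\partial_sF^{s,1}\le0$. It therefore equals $c+\varepsilon s$ at most once.

**Step 3: the upper bound.** At a crossing, put $v=\nabla f_s(x)\in B$. Then $\lambda/N=v+O(1/N)$. By (5) and (6),
$$\ell_1(v)\le\ell_s(v)=E+O(1/N),\qquad \ell_0(v)\ge\ell_s(v)=E+O(1/N).$$
By compactness of $B$, the points $\lambda/N$ lie in any prescribed neighbourhood of $R$ once $N$ is large. There are $m$ values of $k$. Step 2 and (4), applied to shrinking neighbourhoods of $R$, give
$$\limsup_{N\to\infty}N^{-r}\#\mathcal C_N\le m\,d_0\operatorname{vol}R. \tag{9}$$

**Step 4: the unperturbed homology.** Let $Y=\{F^{1,0}\le c^*+\varepsilon\}$. A critical value $N\ell_s(\lambda/N)$ of $F^{s,0}$ is less than $NE^*$ if $\lambda/N\in WB$, and is independent of $s$ otherwise. So the family $F^{s,0}$ has no crossings with the levels $c^*+\varepsilon s$. Lemmas 9 and 8(d) give
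$$\dim H_*(Y)=\mathcal N_0(c^*)=\mathcal N_1(c^*+\varepsilon).$$

For $P\subset Y$, let $\beta(P)$ be the rank of $H_*(P)\to H_*(Y)$. It is monotone under inclusion. If $t\le c^*$ is a regular value of the function concerned, the Morse inequalities give
$$\beta(\{F^{0,0}\le t\})\le\mathcal N_0(t), \tag{10}$$
$$\beta(\{F^{1,0}\le t\})\ge\dim H_*(Y)-\dim H_*(Y,\{F^{1,0}\le t\})\ge\mathcal N_1(t). \tag{11}$$

**Step 5: the lower bound.** Choose $C\in[C_0,C_0+1]$ such that $c+C$ is regular for $F^{0,0}$ and $c-C$ is regular for $F^{1,0}$. Put $P_0=\{F^{0,1}\le c\}$ and $P_1=\{F^{1,1}\le c+\varepsilon\}$. By Lemma 8(c),
$$P_0\subset P_1,\qquad P_0\subset\{F^{0,0}\le c+C\},\qquad\{F^{1,0}\le c-C\}\subset P_1 .$$
For large $N$ all these sets lie in $Y$, since $E<E^*$. Lemma 9, (10) and (11) now give
$$\#\mathcal C_N\ \ge\ \dim H_*(P_1,P_0)\ \ge\ \beta(P_1)-\beta(P_0)\ \ge\ \mathcal N_1(c-C)-\mathcal N_0(c+C).$$

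Here $c\pm C=NE+O(1)$, and the level sets $\{\ell_s=E\}$ have measure zero. By (4), (5) and $W$-invariance,
$$\liminf_{N\to\infty}N^{-r}\#\mathcal C_N\ge d_0\operatorname{vol}\{\ell_1\le E<\ell_0\}=|W|\,d_0\operatorname{vol}R. \tag{12}$$

Since $d_0\operatorname{vol}R>0$, inequalities (9) and (12) give $m\ge|W|$. With Proposition 5, this proves Theorem 1. ∎

## 7. Proof of Corollary 3

Elements of $G$ act by Hamiltonian diffeomorphisms, which gives one direction. Conversely, suppose $L_1$ and $L_2$ are Hamiltonian isotopic. Replace $\mathfrak g$ by the ideal spanned by $M$, which both $\theta_i$ preserve. Then $x_0$ has a nonzero component in every simple ideal.

Extend $\mathfrak a$ to maximal abelian subspaces $\mathfrak a_i\subset\mathfrak p_i$. The pairs $(L_1,L_2)$ and $(L_i,L_i)$ have the same minimal transverse intersection number under Hamiltonian isotopy. By Theorem 1 and Lemma 4(a), the finite sets $M\cap\mathfrak a\subset M\cap\mathfrak a_i$ are equal. They span $\mathfrak a$ and $\mathfrak a_i$ respectively, by the proof of Theorem 2(3). Hence $\mathfrak a=\mathfrak a_1=\mathfrak a_2$. It follows that $\mathfrak z\cap\mathfrak p_i=\mathfrak a$ for both $i$, so $\sigma$ is the identity on $\mathfrak z$.

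Let $X_\alpha$ be the $\sigma$-eigenvector from Lemma 4. By $\mathfrak{sl}_2$-theory, $\operatorname{ad}\bar X_\alpha:\mathfrak g_\alpha\to\mathfrak z^{\mathbb C}$ is injective. Since $\sigma$ fixes the image, it acts on all of $\mathfrak g_\alpha$ by the same unit scalar as on $X_\alpha$.

Now $\Sigma$ is the ordinary restricted root system of $\theta_1$. Its simple roots are linearly independent, so there is $a\in A$ with $a^2\sigma=1$ on $\mathfrak g_{\pm\alpha}$ for every simple $\alpha$. These spaces and $\mathfrak z^{\mathbb C}$ generate $\mathfrak g^{\mathbb C}$. Hence $a\theta_1a^{-1}\theta_2=a^2\sigma=1$, and $L_2=aL_1$. ∎

This argument needs the lower bound only for congruent pairs, so the corollary can also be deduced from §2 and [BSWX].
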